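# On the topological complexity of the eigenvalue problem (eigenvectors, the Schur form)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an algorithm which approximately diagonalizes real symmetric or Hermitian $n\times n$ matrices needs exactly $n(n-1)/2$ branchings, and that one eigenvector of a Hermitian matrix needs exactly $n-1$. For arbitrary complex matrices we find the order of growth: it is quadratic for the Schur form and linear for one eigenpair.

## Introduction

Smale [Sm87] defined the *topological complexity* $\tau$ of a numerical problem as the least number of branching nodes in a computation tree that solves it, arithmetic being free. He proved that $\tau>(\log_2 n)^{2/3}$ for accurately approximating all roots of a complex polynomial of degree $n$. Vassiliev [V88], [V92] placed this number between $n-\min_pD_p(n)$ and $n-1$, where $D_p(n)$ is the digit sum of $n$ in the prime base $p$. Related covering problems are studied in [DPS04], [Ar06], [CW23].

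Here we ask Smale's question for the eigenvalue problem. Fix $n\ge2$ and $\varepsilon>0$, and let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. The input is a matrix $A\in\mathbb F^{n\times n}$ with $\|A\|\le1$. The output is a pair $V\in\mathbb F^{n\times k}$, $T\in\mathbb F^{k\times k}$ such that
$$\|V^*V-I\|<\varepsilon,\qquad \|AV-VT\|<\varepsilon .\tag{$*$}$$
We consider the following versions. The eigenvalues of a self-adjoint $A$ are written $\lambda_1(A)\ge\dots\ge\lambda_n(A)$.

| Problem | $A$ | Columns of $V$ | $T$ |
|---|---|---|---|
| $\mathrm{Top}_k$ | self-adjoint | $k\le n$ | real diagonal, $\lvert T_{jj}-\lambda_j(A)\rvert<\varepsilon$ |
| Diag | self-adjoint | $n$ | real diagonal |
| One | complex Hermitian | $1$ | real number |
| Normal | complex normal | $n$ | diagonal |
| Pair | any complex | $1$ | complex number |
| Schur | any complex | $n$ | upper triangular |

Put $d(n,k)=kn-k(k+1)/2$ and $N=d(n,n)=n(n-1)/2$.

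**Theorem A** (see 3.3). *Let $\varepsilon\le1/(14n)$. Over both $\mathbb R$ and $\mathbb C$,*
$$\tau(\mathrm{Top}_k)=d(n,k),\qquad \tau(\mathrm{Diag})=N .$$
*Moreover, $\tau(\mathrm{One})=n-1$.*

The ordered eigenvalues of a self-adjoint matrix are continuous, so they need no branching, and the results on polynomials say nothing here. It is classical that eigenvectors cannot be chosen continuously, because eigenline bundles are non-trivial; see [Si83], [GP84], [A95]. This gives $\tau\ge1$. I know of no earlier treatment of the number of branchings.

The lower bounds for $\mathrm{Top}_k$ and Diag are a direct application of the cup-length method of Schwarz [Sv66] and Smale. For One that method does not apply directly, since the algorithm may choose which eigenvector to return. We handle this with a cyclic subgroup of $U(n)$ of prime order $p\equiv1\pmod n$. The upper bounds show that multiple eigenvalues cost no further branchings.

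**Theorem B** (see 2.2, 2.3 and §4). *Let $\varepsilon\le1/(14n)$. Then*
$$N\le\tau(\mathrm{Normal})\le N+n-1,$$
$$n-1\le\tau(\mathrm{Pair})\le3n-3,$$
$$N\le\tau(\mathrm{Schur})\le n^2+n-1 .$$

Companion matrices transfer the bounds for polynomials to the Schur problem, but those bounds are at most linear in $n$. Theorem B shows that the true order is $n^2$. I do not determine the exact values in Theorem B, nor the leading constants in its last two lines. Example 4.6 shows that its lower bounds are not always attained.

Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. The columns of a matrix $V$ are denoted $v_1,v_2,\dots$, and similarly for other letters. Cohomology is singular. All upper bounds hold for every $\varepsilon>0$.

## §1. Preliminaries on topological complexity

**1.1. Definition.** (a) A *problem* consists of a compact set $X\subset\mathbb R^a$ of inputs and an open subset $S$ of $X\times\mathbb R^b$.

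(b) An *algorithm* is a finite rooted tree with three kinds of nodes. A computation node applies $+,-,\times$ or $\div$ to inputs, real constants or earlier results. A branching node tests an inequality between computed numbers and has two successors. A leaf returns a vector of computed numbers. For every $x\in X$, no division by zero may occur, and the output $y$ must satisfy $(x,y)\in S$. The least number of branching nodes is $\tau$.

(c) An open subset $U$ of $X$ is *solvable* if there is a continuous map $U\to\mathbb R^b$ whose graph lies in $S$.

The six problems above are of this form. The following reduction is due in substance to Smale and Vassiliev.

**1.2. Proposition** (cf. [Sm87], [V92]). *The number $\tau$ is the least $m$ such that $X$ is a union of $m+1$ solvable sets.*

*Proof.* A tree with $m$ branchings has $m+1$ leaves. The computations on the path to a leaf define a continuous map $f$ on the open set where none of them divides by zero. The set of $x\in X$ in this domain with $(x,f(x))\in S$ is solvable, and it contains every input that reaches the leaf.

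Conversely, let $U_0,\dots,U_m$ be a solvable cover, let $\rho_0,\dots,\rho_m$ be a subordinate partition of unity, and put $c=1/(m+1)$. The set $K_i=\{\rho_i\ge c/3\}\subset U_i$ is compact and $S$ is open. So the Weierstrass theorem gives a polynomial map $f_i$ whose graph over $K_i$ lies in $S$. It also gives polynomials $q_i$ with $|q_i-\rho_i|<c/3$ on $X$.

Test $q_i(x)>2c/3$ for $i=0,\dots,m-1$ in turn. At the first success we have $x\in K_i$, and we return $f_i(x)$. If all tests fail, then $\rho_i(x)<c$ for $i<m$. Hence $x\in K_m$, and we return $f_m(x)$. ∎

**1.3. Corollary** (cf. [Sv66]). *Let $f:Z\to X$ be continuous, and let $u_1,\dots,u_d\in H^*(Z;R)$ have non-zero product, where $R$ is a commutative ring. Suppose that each $u_i$ vanishes on $f^{-1}(U)$ for every solvable $U$. Then $\tau\ge d$.*

*Proof.* Otherwise $d$ solvable sets $U_1,\dots,U_d$ cover $X$. Lift $u_i$ to $H^*(Z,f^{-1}U_i;R)$. The product of the lifts lies in $H^*(Z,Z;R)=0$, a contradiction. ∎

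## §2. Eigenline bundles and the lower bounds

In this section $\varepsilon\le1/(14n)$. Put $\gamma=2/(n-1)$ and $\alpha_i=1-(i-1)\gamma$, and let $D=\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. The self-adjoint matrices over $\mathbb F$ with the same spectrum as $D$ form a copy $\mathcal O$ of the manifold of complete flags in $\mathbb F^n$. Let $L_i\to\mathcal O$ be the line bundle with fibre $\ker(A-\alpha_i)$.

**2.1. Lemma.** *Let $A\in\mathcal O$, and let $(V,T)$ satisfy $(*)$ with $T$ upper triangular. For each $j$ there is a unique index $i(j)$ with $|T_{jj}-\alpha_{i(j)}|<\gamma/4$. The orthogonal projection of $v_j$ to $L_{i(j)}$ is non-zero, and the indices $i(j)$ are distinct.*

*Proof.* Since $\varepsilon\le1/28$, the singular values of $V$ lie between $0.98$ and $1.02$. Then $(*)$ gives $\|T\|<1.1$. The identity
$$V^*AV-T=V^*(AV-VT)+(V^*V-I)T$$
shows that $T$ is within $2.5\varepsilon$ of a self-adjoint matrix, so $\|T-T^*\|<5\varepsilon$. Above the diagonal, $T$ and $T-T^*$ have the same entries. Therefore
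$$|Av_j-T_{jj}v_j|<\varepsilon+1.02\cdot5\varepsilon<7\varepsilon|v_j|<\tfrac{\gamma}{4}|v_j| .$$

It follows that some $\alpha_i$ is within $\gamma/4$ of $T_{jj}$. The other eigenvalues are at distance more than $3\gamma/4$ from $T_{jj}$. So the component of $v_j$ orthogonal to $L_i$ has norm less than $|v_j|/3$.

If two columns $v_j,v_l$ had the same index, we would get
$$|v_j^*v_l|>\left(\tfrac89-\tfrac19\right)|v_j||v_l|>\varepsilon,$$
contrary to $(*)$. ∎

**2.2. Theorem.** *We have $\tau(\mathrm{Top}_k)\ge d(n,k)$. Each of the problems* Diag, Normal *and* Schur *has $\tau\ge N$.*

*Proof.* Let $x_i$ be $w_1(L_i)\in H^1(\mathcal O;\mathbb Z/2)$ in the real case and $c_1(L_i)\in H^2(\mathcal O;\mathbb Z)$ in the complex case. Choosing the eigenlines one after another presents $\mathcal O$ as an iterated projective bundle. By the Leray–Hirsch theorem, the monomials $\prod x_i^{e_i}$ with $0\le e_i\le n-i$ form a basis of its cohomology. In particular
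$$x_1^{n-1}x_2^{n-2}\cdots x_k^{n-k}\ne0,$$
and this is a product of $d(n,k)$ classes.

Let $U$ be solvable, and fix a continuous solution on it. The indices $i(j)$ of 2.1 are locally constant on $U\cap\mathcal O$. They divide this set into disjoint open pieces, and on each piece the bundles $L_{i(j)}$ have nowhere vanishing sections.

For $\mathrm{Top}_k$ we have $i(j)=j$. For the other three problems $k=n$ and $j\mapsto i(j)$ is a permutation. In every case $x_1,\dots,x_k$ vanish on each piece, hence on $U\cap\mathcal O$. Now apply 1.3. ∎

**2.3. Theorem.** *The problems* One *and* Pair *have $\tau\ge n-1$.*

*Proof.* By Dirichlet's theorem there is a prime $p\equiv1\pmod n$. Let the integers $r_1,\dots,r_n$ represent all $n$-th roots of unity modulo $p$, and put $\zeta=e^{2\pi i/p}$. Let $C\subset U(n)$ be generated by $\operatorname{diag}(\zeta^{r_1},\dots,\zeta^{r_n})$. Define
$$f:Z=U(n)/C\to\mathcal O,\qquad f(uC)=uDu^* .$$

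Let $\xi$ be the line bundle associated with the character of $C$ that sends this generator to $\zeta$. Let $y$ be its first Chern class modulo $p$. We use the same letters over $Z$ and over the classifying space $BC$. Then $f^*L_i\cong\xi^{\otimes r_i}$.

If $U$ is solvable, 2.1 divides $U\cap\mathcal O$ into disjoint open pieces, on each of which some $L_i$ is trivial. Over such a piece $r_iy=0$, and so $y=0$, whichever $i$ occurs. Thus $y$ vanishes on $f^{-1}(U)$. By 1.3 it remains to prove that $y^{n-1}\ne0$ in $H^*(Z;\mathbb Z/p)$.

Up to homotopy, $Z$ is the unitary frame bundle of $\bigoplus_i\xi^{\otimes r_i}$ over $BC$. Modulo $p$, the total Chern class of this sum is
$$\prod_i(1+r_iy)=1-(-y)^n .$$
The cohomology of $U(n)$ is an exterior algebra on classes of degrees $1,3,\dots,2n-1$. In the Serre spectral sequence of a frame bundle these classes transgress to $c_1,\dots,c_n$; see [B53].

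Here $c_1=\dots=c_{n-1}=0$. By multiplicativity, all differentials $d_r$ with $2\le r<2n$ vanish. Hence $H^j(BC;\mathbb Z/p)\to H^j(Z;\mathbb Z/p)$ is injective for $j<2n$. Since $y^{n-1}\ne0$ on $BC$, the theorem follows. ∎

## §3. The self-adjoint eigenvalue problem

We run subspace iteration from finitely many fixed starting frames. In continuous time this iteration is the Toda flow [Sy82].

Let $\mathcal E$ be the compact manifold of $k$-tuples $\ell=(\ell_1,\dots,\ell_k)$ of mutually orthogonal lines in $\mathbb F^n$. Its real dimension is $cd$, where $c=\dim_{\mathbb R}\mathbb F$ and $d=d(n,k)$. Choose unit vectors $u_i\in\ell_i$. For $g\in\mathbb F^{n\times k}$ put
$$\delta(\ell,g)=\min_{\emptyset\ne I\subset\{1,\dots,k\}}\left|\det(u_i^*g_l)_{i\in I,\ 1\le l\le|I|}\right| .$$
This number depends neither on the choice of the $u_i$ nor on the order of the lines.

**3.1. Lemma.** *For every $M\ge d$ there are matrices $g^0,\dots,g^M\in\mathbb F^{n\times k}$ with orthonormal columns, and a number $\delta>0$, with the following property. For each $\ell\in\mathcal E$, the inequality $\delta(\ell,g^s)\ge\delta$ fails for at most $d$ indices $s$.*

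*Proof.* For fixed $\ell$, each determinant above is a non-zero polynomial in $g$ over $\mathbb F$. So the set $\{g:\delta(\ell,g)=0\}$ has real dimension at most $cnk-c$.

Consider the $(d+1)$-tuples of matrices on all of which $\delta(\ell,\cdot)$ vanishes for one common $\ell$. They form a semialgebraic set of dimension at most
$$cd+(d+1)(cnk-c)<(d+1)cnk,$$
which therefore has measure zero. So we can choose $g^0,\dots,g^M$ of rank $k$, no $d+1$ of which form such a tuple. The Gram–Schmidt process changes the determinants only by non-zero factors, so we may make the columns orthonormal.

The $(d+1)$-st smallest of the numbers $\delta(\ell,g^s)$ is now a positive continuous function of $\ell$. Let $\delta$ be its minimum on $\mathcal E$. ∎

The next estimate does not involve the gaps between eigenvalues. For the largest eigenvalue, estimates of this kind are familiar from the analysis of the power method; cf. [KW92].

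**3.2. Lemma.** *Let $A$ be self-adjoint with $\|A\|\le1$. Let $u_1,\dots,u_n$ be an orthonormal basis with $Au_i=\lambda_iu_i$ and $\lambda_1\ge\dots\ge\lambda_n$. Let $\ell$ consist of the lines through $u_1,\dots,u_k$. Suppose that $g$ has orthonormal columns and $\delta(\ell,g)\ge\delta>0$. For $t>0$, let $q_1,\dots,q_k$ result from applying the Gram–Schmidt process to the columns of $e^{tA}g$. Then*
$$\sum_{j=1}^k|Aq_j-\lambda_jq_j|^2\le\frac1{t\delta^2}.$$

*Proof.* Put $a_i=q_i^*Aq_i$ and $\Delta_j=\sum_{i\le j}(\lambda_i-a_i)$. Fix $j\le k$ and expand
$$g_1\wedge\dots\wedge g_j=\sum_Ic_Iu_I$$
in the orthonormal basis of $\Lambda^j\mathbb F^n$ formed by wedge products of the $u_i$. We have $\sum|c_I|^2=1$ and $|c_{\{1,\dots,j\}}|\ge\delta$. Put
$$z_I=\sum_{i\le j}\lambda_i-\sum_{i\in I}\lambda_i\ge0 .$$

The vector $q_1\wedge\dots\wedge q_j$ is proportional to $\sum e^{-tz_I}c_Iu_I$. Let $A$ act on $\Lambda^j\mathbb F^n$ as a derivation. Its Rayleigh quotient at this vector is $a_1+\dots+a_j$. Since $ze^{-2tz}\le1/(2et)$ for $z\ge0$, we obtain
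$$\Delta_j=\frac{\sum z_Ie^{-2tz_I}|c_I|^2}{\sum e^{-2tz_I}|c_I|^2}\le\eta:=\frac1{2et\delta^2}.$$

Now put $B=A+I$, let $\beta_j=\lambda_j+1\in[0,2]$ for $j\le k$, and let $\beta_{k+1}=0$. By Ky Fan's inequality [F49], the trace of a self-adjoint operator compressed to a $k$-dimensional subspace is at most the sum of its $k$ largest eigenvalues. Applied to $B^2$, this gives $\sum|Bq_j|^2\le\sum\beta_j^2$. Expanding the squares and summing by parts, we find
$$\sum_{j\le k}|Bq_j-\beta_jq_j|^2\le2\sum_{j\le k}\beta_j(\lambda_j-a_j)=2\sum_{j\le k}(\beta_j-\beta_{j+1})\Delta_j\le4\eta .$$
The left side is the sum in the statement, and $4\eta<1/(t\delta^2)$. ∎

**3.3. Theorem.** *If $\varepsilon\le1/(14n)$, then $\tau(\mathrm{Top}_k)=d(n,k)$, $\tau(\mathrm{Diag})=N$ and $\tau(\mathrm{One})=n-1$.*

*Proof.* Take $g^0,\dots,g^d$ and $\delta$ from 3.1 with $M=d$, and fix $t>(\varepsilon\delta)^{-2}$. Let $V^s(A)$ be the Gram–Schmidt orthonormalization of $e^{tA}g^s$, and let
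$$T(A)=\operatorname{diag}(\lambda_1(A),\dots,\lambda_k(A)).$$
These maps are continuous on all of $X$. So the sets
$$U_s=\{A\in X:\|AV^s(A)-V^s(A)T(A)\|<\varepsilon\}$$
are solvable.

Given $A$, choose any ordered orthonormal eigenbasis. By 3.1 some $g^s$ satisfies the hypothesis of 3.2, and then $A\in U_s$. Thus $\tau(\mathrm{Top}_k)\le d$ by 1.2.

An algorithm for $\mathrm{Top}_n$ solves Diag, and an algorithm for $\mathrm{Top}_1$ over $\mathbb C$ solves One. The opposite inequalities are 2.2 and 2.3. ∎

## §4. The eigenvalue problem for general matrices

Now $\mathbb F=\mathbb C$, and the eigenvalues themselves need branchings. We combine covers by bounding the number of sets that can miss a given point, so that the separate costs add. This device goes back to Kolmogorov and Ostrand [O65]. Dranishnikov [D09] used it for the Lusternik–Schnirelmann category.

**4.1. Construction** (after Vassiliev [V88]). Let $x_1\le\dots\le x_n$ be the real parts of the eigenvalues of $A$. Call the $n-1$ numbers $x_{j+1}-x_j$ the *real gaps* of $A$. For $\sigma>0$, let $G_\sigma\subset\mathbb C^{n\times n}$ be the open set where no real gap equals $\sigma$. A given matrix lies outside $G_\sigma$ for at most $n-1$ values of $\sigma$.

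For $A\in G_\sigma$, cutting at the gaps larger than $\sigma$ divides the eigenvalues into *blocks*, ordered from left to right. The sizes of the blocks are locally constant. Within one block the real parts differ by less than $n\sigma$.

List the imaginary parts block by block, in increasing order inside each block, as $y_1,\dots,y_n$. Then
$$\mu_\sigma(A)=(x_1+iy_1,\dots,x_n+iy_n)$$
is continuous on $G_\sigma$. It differs from some ordering of the eigenvalues by less than $n\sigma$ in each coordinate.

**4.2. Theorem.** $\tau(\mathrm{Normal})\le N+n-1$.

*Proof.* Let $A\in G_\sigma$ be normal with $\|A\|\le1$. For an eigenvalue $\lambda$, let $b(\lambda)\in\{0,\dots,n-1\}$ be the number of its block. Put
$$f(\lambda)=\frac{3b(\lambda)+\operatorname{Im}\lambda}{3n},\qquad H_\sigma(A)=f(A).$$
The matrix $H_\sigma(A)$ is Hermitian of norm at most $1$. It depends continuously on $A$, because locally $f$ is the restriction of one fixed continuous function on $\mathbb C$.

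Any two eigenvalues satisfy
$$|\lambda-\lambda'|\le n\sigma+6n|f(\lambda)-f(\lambda')| .$$
This is clear within one block. For different blocks, the last term is at least $2$. Expanding a unit vector $q$ in an eigenbasis, we deduce
$$|(A-\lambda')q|\le n\sigma+6n\,|(H_\sigma(A)-f(\lambda'))q| .\tag{1}$$

Apply 3.1 with $k=n$ and $M=N+n-1$, and choose distinct positive numbers $\sigma_0,\dots,\sigma_M$. On $X\cap G_{\sigma_s}$, let $V^s$ be the orthonormalization of $e^{tH_{\sigma_s}(A)}g^s$. Let $T^s$ be the diagonal part of $(V^s)^*AV^s$. Both are continuous in $A$.

Given $A$, fix an orthonormal eigenbasis, and let $\ell$ be its tuple of lines. At most $N$ indices $s$ have $\delta(\ell,g^s)<\delta$, and at most $n-1$ have $A\notin G_{\sigma_s}$. Take a remaining index $s$. After reordering the eigenbasis, 3.2 applies to $H_{\sigma_s}(A)$.

For a unit vector $q$, the number $\mu=q^*Aq$ minimizes $|Aq-\mu q|$. So (1) gives
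$$\|AV^s-V^sT^s\|\le\sqrt n\left(n\sigma_s+\frac{6n}{\delta\sqrt t}\right).$$
This is less than $\varepsilon$ if the $\sigma_s$ are small and $t$ is large. We obtain a cover by $M+1$ solvable sets. ∎

For one eigenpair we use the Krylov sequence of a single vector, as in Arnoldi's method [A51].

**4.3. Theorem.** $\tau(\mathrm{Pair})\le3n-3$.

*Proof.* We may assume $\varepsilon\le1$. Fix a unit vector $b$, and put
$$w_m(A)=|b\wedge Ab\wedge\dots\wedge A^mb|,\qquad w_{-1}=1 .$$
These functions are continuous, and $1=w_0\ge w_1\ge\dots\ge w_n=0$. If $w_{m-1}>0$, then
$$w_m/w_{m-1}=\min\{|P(A)b|:P\text{ monic of degree }m\}.\tag{2}$$
In that case the minimizing polynomial is unique and depends continuously on $A$.

For $s=0,\dots,3n-3$ in turn, choose positive numbers $\theta_s,\sigma_s,\eta_s$, in this order. Take $\theta_0=1/2$, and $\theta_s<\eta_{s-1}$ for $s>0$. Take $\sigma_s$ different from its predecessors, and take $\eta_s<\theta_s$. Make them so small that
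$$\frac{2n4^{n-1}\sigma_s}{\theta_s}<\frac\varepsilon2,\qquad \frac{\eta_s}{\theta_s^2}<\frac\varepsilon2,\qquad 3^{n-1}\frac{\eta_s}{\theta_s^2}<\left(\frac{\sigma_s}2\right)^n .\tag{3}$$

Define imaginary gaps in the same way as real gaps. Let $U_s$ consist of the $A\in X$ for which no $w_m(A)$ lies in $[\eta_s,\theta_s]$ and no real or imaginary gap equals $\sigma_s$. This set is open. Each of $w_1,\dots,w_{n-1}$, and each of the $2n-2$ gaps, excludes at most one index $s$. So the $3n-2$ sets $U_s$ cover $X$. We show that each of them is solvable, and drop the index $s$.

On $U$ there is a unique $m\in\{1,\dots,n\}$ with $w_{m-1}>\theta$ and $w_m<\eta$, and it is locally constant. Let $P$ be the minimizer in (2). Then
$$|P(A)b|<\eta/\theta,\qquad |Q(A)b|>\theta\quad\text{for every monic }Q\text{ of degree }m-1 .\tag{4}$$

Let $\lambda$ be a root of $P$. Applying (4) to $Q(z)=P(z)/(z-\lambda)$, we see that $A-\lambda$ has a singular value smaller than $\eta/\theta^2$. Hence $|\lambda|\le2$, and (3) gives $|\det(A-\lambda)|<(\sigma/2)^n$. So $\lambda$ is at distance less than $\sigma/2$ from an eigenvalue of $A$.

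Cut the real parts of the eigenvalues at the gaps larger than $\sigma$, and let $I_1<I_2<\cdots$ be the convex hulls of the resulting groups. Define $J_1<J_2<\cdots$ in the same way from the imaginary parts. The open $\sigma/2$-neighbourhoods of the rectangles $I_a+iJ_c$ are pairwise disjoint, and together they contain all roots of $P$. By continuity of roots, the set of labels $(a,c)$ whose neighbourhood contains a root is locally constant on $U$.

Take the lexicographically first such label, and let $\mu=\min I_a+i\min J_c$. This is a continuous function of $A$. We have $|\mu|\le2$, and some root of $P$ is within $2n\sigma$ of $\mu$. Therefore $|P(\mu)|\le2n\sigma4^{n-1}$.

Finally put $Q(z)=(P(z)-P(\mu))/(z-\mu)$ and $v=Q(A)b$. Then $(A-\mu)v=P(A)b-P(\mu)b$. By (3) and (4), we have $v\ne0$ and $|(A-\mu)v|<\varepsilon|v|$. Thus $(v/|v|,\mu)$ is a continuous solution on $U$. ∎

We turn to the Schur form. Let $Y$ be the space of pairs $(V,T)$ with $V\in U(n)$ and $T$ upper triangular, $\|T\|\le2$. It is compact and locally path connected. Define
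$$\pi:Y\to\mathbb C^{n\times n}\times\mathbb C^n,\qquad \pi(V,T)=\bigl(VTV^*,(T_{11},\dots,T_{nn})\bigr).$$
On the target we use the maximum of the operator norm and the sup norm.

**4.4. Lemma.** *For every $\eta>0$ there is $\rho>0$ with the following property. If $\pi(y)$ and $\pi(y')$ are at distance less than $\rho$, then $y$ and $y'$ are joined by a path whose image under $\pi$ stays within $\eta$ of $\pi(y)$.*

*Proof.* First, the fibres of $\pi$ are connected. This is a form of the well-known connectedness of Springer fibres, and it follows by induction on $n$. Map a non-empty fibre over $(A,(z_1,\dots,z_n))$ to the unit sphere of $\ker(A-z_1)$ by taking $v_1$. The sphere is connected. The preimage of $v_1$ is the analogous fibre for the compression of $A$ to $v_1^\perp$. It is non-empty by Schur's theorem and connected by induction. A compact space that maps onto a connected Hausdorff space with connected point preimages is connected.

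For $z\in\pi(Y)$, take the preimage of the open $\eta/2$-ball about $z$, and let $Y_z$ be its component containing $\pi^{-1}(z)$. Then $Y_z$ is open and path connected. By compactness it contains the preimage of some smaller open ball about $z$. Let $\rho$ be a Lebesgue number for the cover of $\pi(Y)$ by these smaller balls. ∎

**4.5. Theorem.** $\tau(\mathrm{Schur})\le n^2+n-1$.

*Proof.* Put $M=n^2+n-1$. Take $\rho\le\varepsilon/2$ from 4.4 with $\eta=\varepsilon/2$. Choose disjoint open intervals $J_0,\dots,J_M\subset(0,\rho/(4n))$ and points $\sigma_s\in J_s$.

Let $K_s$ be the set of $A\in X$ with no real gap in $J_s$. It is a compact subset of $G_{\sigma_s}$. Each $A\in X$ lies outside at most $n-1$ of the sets $K_s$.

Identify $\mathbb C^{n\times n}$ with $\mathbb R^{2n^2}$. For $h>0$, let the $s$-th cubical grid be cut out by the hyperplanes on which some coordinate belongs to $h(\mathbb Z+s/(M+1))$. A given coordinate of $A$ places it on a hyperplane of at most one grid. Hence $A$ lies in the codimension-two skeleton of at most $n^2$ grids.

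Call a closed cube of the $s$-th grid *marked* if it meets $K_s$. Choose $h$ so small that, for every $s$, each marked cube lies in $G_{\sigma_s}\cap\{\|A\|\le2\}$ and has image of diameter less than $\rho/4$ under $A\mapsto(A,\mu_{\sigma_s}(A))$.

Let $W_s$ be the union of the interiors of the marked cubes and the relative interiors of the facets shared by two marked cubes. This set is open. It contains every point of $K_s$ outside the codimension-two skeleton. So each $A\in X$ is missed by at most $M$ of the $M+1$ sets $W_s$, and they cover $X$. It remains to prove that $X\cap W_s$ is solvable.

In each marked cube $Q$ choose a matrix $A_Q$. By 4.1 and Schur's theorem, there is $y_Q=(V,T)\in Y$ such that $VTV^*=A_Q$ and the diagonal of $T$ is within $\rho/4$ of $\mu_{\sigma_s}(A_Q)$. If marked cubes $Q,Q'$ share a facet, then $\pi(y_Q)$ and $\pi(y_{Q'})$ are at distance less than $\rho$. Join $y_Q$ to $y_{Q'}$ by a path $[0,1]\to Y$ as in 4.4, and use the reversed path from $Q'$ to $Q$. To each remaining facet of $Q$ assign the constant path at $y_Q$.

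For $A\in Q\cap W_s$, let $t_1\le t_2$ be the two smallest distances from $A$ to the facets of $Q$. Then $t_2>0$. Send $A$ to the point with parameter $(1-t_1/t_2)/2$ on the path assigned to the nearest facet.

If two facets are nearest, the value is $y_Q$ for either choice. On a shared facet, the value is the midpoint of the path, whichever cube is used. So this rule defines a continuous map $W_s\to Y$. By the choice of the paths, its value $(V,T)$ at $A$ satisfies
$$\|AV-VT\|=\|A-VTV^*\|\le\varepsilon/2+\rho/2<\varepsilon .$$
Now apply 1.2. ∎

Together with 2.2 and 2.3, these three theorems prove Theorem B.

**4.6. Example** ($\tau(\mathrm{Normal})>\tau(\mathrm{Diag})$). Let $n=2$ and $\varepsilon\le1/28$. The Hermitian matrices $H$ with eigenvalues $\pm1$ form a sphere $S^2$. The normal matrices $\lambda H$ with $|\lambda|=1$ form the manifold $Z=(S^1\times S^2)/\pm$, which is an $S^2$-bundle over a circle.

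Let $w\in H^1(Z;\mathbb Z/2)$ be the class of the double cover $S^1\times S^2\to Z$. It is pulled back from the generator on the base circle. By the Wang sequence, some $x\in H^2(Z;\mathbb Z/2)$ restricts to the generator on the fibre. Then $wx\ne0$. The lift of $x$ to $S^1\times S^2$ is the first Chern class, modulo $2$, of the line bundle $\ker(H-1)$.

As in 2.1, a continuous approximate eigenpair on an open subset of $Z$ selects an eigenvalue $\lambda$ and a non-zero vector in its eigenline. The first choice lifts the subset to the double cover, and the second trivializes the line bundle on that lift. So both $w$ and $x$ vanish on the subset.

By 1.3, each of Normal, Pair and Schur has $\tau\ge2$. In view of 4.2, we get $\tau(\mathrm{Normal})=2$, whereas $\tau(\mathrm{Diag})=1$.
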